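\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}

\begin{document}

\title{Submersions on singular Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Stein space of pure dimension $n$ with isolated singularities carries $q\leq \frac{n+1}{2}$ holomorphic functions with independent differentials at all regular points if and only if at each singular point the limits of tangent hyperplanes form a set of codimension at least $q$. In particular, Forstneri\v c's question whether $\left[\frac{n+1}{2}\right]$ such functions exist on every Stein space has a negative answer for every $n\geq 3$.
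\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced Stein space of pure dimension $n\geq 1$ with regular part $X_\reg$ and singular locus $X_\sing$. We want to know for which $q$ there is a holomorphic map $f=(f_1,\ldots,f_q):X\to\C^q$ whose restriction to $X_\reg$ is a submersion.

For smooth $X$ this is well understood. Gunning and Narasimhan \cite{GN} constructed a function without critical points on every open Riemann surface. Forstneri\v c \cite{F03} proved that every Stein manifold admits a submersion to $\C^q$ with $q=\left[\frac{n+1}{2}\right]$, and that in general topology does not allow a larger $q$. In \cite{F16} he extended the case $q=1$ to all Stein spaces and asked the following \cite[Problem 1.11]{F16}.

\smallskip
{\em Does every Stein space $X$ of pure dimension $n$ carry $q=\left[\frac{n+1}{2}\right]$ holomorphic functions for which $df_1\wedge\ldots\wedge df_q$ has no zeros on $X_\reg$?}
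\smallskip

He remarked that the question appears nontrivial already for an isolated singular point. For $n\leq 2$ one has $q=1$ and the answer is positive by \cite{F16}. We show that it is negative for every $n\geq 3$, and we determine all spaces with isolated singularities for which it is positive.

Embed a neighborhood of $x\in X$ in $\C^N$, $N>n$. The limits at $x$ of hyperplanes tangent to $X_\reg$ form an algebraic subset of the dual projective space. We denote its codimension by $d(X,x)$. This number lies between $1$ and $n$ and does not depend on the embedding.

\begin{thm}\label{int.t1} {\rm (Theorem \ref{ex.t1})}
Let $X$ be a Stein space of pure dimension $n$ with isolated singularities and $1\leq q\leq\frac{n+1}{2}$. A holomorphic map $X\to\C^q$ which is a submersion on $X_\reg$ exists if and only if $d(X,x)\geq q$ for every $x\in X_\sing$.
\end{thm}

Estimates of $d(X,x)$ then give the following answer to Forstneri\v c's question.

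\begin{thm}\label{int.t2} {\rm (Corollary \ref{ex.c1})}

{\rm (1)} Let $n\geq 3$ and $X=\{z_0^2+\ldots+z_n^2=0\}\subset\C^{n+1}$. The differentials of any two holomorphic functions on $X$ are dependent at some point of $X_\reg$, although the tangent bundle of $X_\reg$ is topologically trivial.

{\rm (2)} For a normal Stein threefold with isolated singularities the answer is positive if and only if the threefold is smooth.

{\rm (3)} For every $n\geq 4$ there is a normal Stein space of dimension $n$ with exactly one singular point for which the answer is positive.
\end{thm}

Let us indicate the relation to earlier work. Limits of tangent hyperplanes are known to govern the critical loci of {\em general} linear projections, that is, the polar varieties of L\^e and Teissier \cite{Te}, \cite{LT}. The question above concerns arbitrary maps, which could a priori avoid critical points by being very degenerate at the singularities. Our main observation (Theorem \ref{loc.t1}) is that this cannot happen when $\dim X_\sing\leq q-2$. For complete intersections the obstruction can also be read off from the standard lower bound for the dimension of a critical locus (cf.\ \cite{Lo}). The existence part of Theorem \ref{int.t1} uses the approximation and splitting theorems of \cite{F03}, \cite{F16} and follows the gluing method of those papers. For non-isolated singularities we do not obtain a criterion. Example \ref{ex.e1} shows that in that case the answer is not determined by local conditions.

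Here is the plan. Section 2 introduces $d(X,x)$ and the notion of a strict submersion. Section 3 contains the local obstruction and computes it for several classes of singularities. In Section 4 we prove the sharp bound $d(X,x)\leq n-2$ for normal isolated singularities of dimension $n\geq 3$. Section 5 collects the results of Forstneri\v c that we need, and Section 6 contains the proofs of Theorems \ref{int.t1} and \ref{int.t2}.

\section{Limits of tangent spaces: preliminaries}

Throughout, $X$ is a reduced complex space of pure dimension $n\geq 1$. For $c\in\C^q$ and a map $\ell=(\ell_1,\ldots,\ell_q)$ with values in $\C^q$ we write $c\cdot\ell=\sum c_i\ell_i$.

\begin{nota}\label{pre.n1}
Let $x\in X$ and let a neighborhood of $x$ be embedded in $\C^N$ with $N>n$.

(1) $\cN_x$ is the set of $n$-dimensional subspaces of $\C^N$ that are limits of $T_{y_k}X$ for sequences $y_k\in X_\reg$ converging to $x$. These subspaces lie in the Zariski tangent space $T_xX$, and as subspaces of $T_xX$ they do not depend on the embedding. The set of pairs $(y,T)$ with $T\in\cN_y$ is closed.

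(2) $\Lambda_x\subset\check\PP^{N-1}$ is the set of linear hyperplanes of $\C^N$ that contain a member of $\cN_x$.
\end{nota}

The set $\Lambda_x$ is the fiber over $x$ of the conormal space, which is the closure of $\{(y,H) : y\in X_\reg,\ T_yX\subset H\}$. The conormal space is analytic of pure dimension $N-1$ (see \cite{Te}), and this fiber is nowhere dense in it. Hence $\Lambda_x$ is a projective algebraic set of dimension at most $N-2$.

\begin{defi}\label{pre.d1}
(1) We put $d(X,x)=N-1-\dim\Lambda_x$. Thus $d(X,x)\geq 1$.

(2) A holomorphic map $f$ from a neighborhood of $x$ to $\C^q$ is a {\em strict submersion at $x$} if $df_x(T)=\C^q$ for every $T\in\cN_x$. It is a {\em strict submersion} if this holds at all points of its domain.
\end{defi}

At a regular point this is the usual notion of a submersion. Composition with a biholomorphic map of the source preserves strict submersions.

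\begin{lem}\label{pre.l1}
{\rm (i)} A germ $(X,x)\to\C^q$ that is a strict submersion at $x$ exists if and only if $q\leq d(X,x)$. In that case a general linear map $\C^N\to\C^q$ restricts to such a germ. In particular, $d(X,x)$ is independent of the embedding and $d(X,x)\leq n$.

{\rm (ii)} Let $U\subset X$ be open and let a holomorphic map $f:U\to\C^q$ be a strict submersion at every point of a compact set $K\subset U$. Then $f$ is a strict submersion near $K$. Furthermore, there is $\varepsilon>0$ such that every holomorphic $g:U\to\C^q$ with $\sup_U|g-f|\leq\varepsilon$ is a strict submersion at every point of $K$.
\end{lem}

\begin{proof}
A linear map $\ell:\C^N\to\C^q$ sends a subspace $T$ onto $\C^q$ exactly when no form $c\cdot\ell$ with $c\ne0$ vanishes on $T$. Therefore $\ell$ is onto on all members of $\cN_x$ if and only if $\ell$ is surjective and the $(q-1)$-plane $\{\ker(c\cdot\ell) : c\neq 0\}\subset\check\PP^{N-1}$ misses $\Lambda_x$. A $(q-1)$-plane missing $\Lambda_x$ exists if and only if $q-1+\dim\Lambda_x<N-1$, and then a general one misses it. Since every germ extends to $(\C^N,x)$, and we can take the differential of the extension as $\ell$, we get (i).

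If one of the claims in (ii) fails, then there are holomorphic maps $g_k\to f$ uniformly on $U$ (possibly $g_k=f$), points $x_k\to x\in K$ and spaces $T_k\in\cN_{x_k}$ on which $dg_k$ is not surjective. Realize a small neighborhood $U'\subset U$ of $x$ as a closed subvariety of a ball $B\subset\C^N$. The restriction $\cO(B)\to\cO(U')$ is a continuous surjection of Fr\'echet spaces and so it is open. Hence $g_k$ and $f$ have extensions $G_k$ and $F$ to $B$ with $G_k\to F$ locally uniformly. Passing to a subsequence we have $T_k\to T\in\cN_x$. Since $dG_k(x_k)\to dF(x)$, the map $dF(x)$ is not surjective on $T$. This contradicts the assumption on $f$.
\end{proof}

We shall use the classical bound for the codimension of a determinantal locus (see \cite{EN}).

\begin{lem}\label{pre.l2}
Consider an $a\times b$ matrix of holomorphic functions on $X$ with $a\leq b$. The set where its rank is less than $a$ has dimension at least $n-(b-a+1)$ at each of its points. In particular, for $q\leq n$ the critical set of a holomorphic map from an $n$-dimensional manifold to $\C^q$ has dimension at least $q-1$ at each of its points.
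\end{lem}

\section{The local obstruction}

\begin{thm}\label{loc.t1}
Let $x\in X_\sing$ and $\dim_xX_\sing\leq q-2$. Suppose that a holomorphic map $f:X\to\C^q$ is a submersion on $X_\reg$. Then $f$ is a strict submersion at $x$. In particular, $q\leq d(X,x)$.
\end{thm}

\begin{proof}
We first show that small linear perturbations of $f$ have no critical points on $X_\reg$ near $x$.

Let $s=\dim_xX_\sing$. Embed a neighborhood of $x$ in $\C^N$ with $x=0$. Choose linear coordinates $(z',z'')\in\C^s\times\C^{N-s}$ in which $0$ is an isolated point of $X_\sing\cap\{z'=0\}$. There are small balls $B'\subset\C^s$ and $B''\subset\C^{N-s}$ centered at the origin (for $s=0$ the ball $B'$ is a point) with the following properties. In a neighborhood of $\overline{B'}\times\overline{B''}$ the set $X$ is closed, its ideal sheaf is generated by functions $h_1,\ldots,h_m$, and $f$ has a holomorphic extension $F$. Moreover, the compact set
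$$E=X\cap(\overline{B'}\times\partial B'')$$
lies in $X_\reg$. By compactness there is $\varepsilon>0$ such that $f+\ell$ is a submersion near $E$ for every linear map $\ell:\C^N\to\C^q$ with $\|\ell\|<\varepsilon$.

For such an $\ell$ let $\Sigma_\ell$ be the critical set of $f+\ell$ on $X_\reg\cap(B'\times B'')$. We have $\Sigma_\ell=Z\setminus X_\sing$, where $Z$ is the analytic set of points of $X\cap(B'\times B'')$ at which the Jacobian matrix of $(h_1,\ldots,h_m,F+\ell)$ has rank less than $N-n+q$. Hence the closure $\overline\Sigma_\ell$ in $B'\times B''$ is analytic. It has no limit points on $E$, and so the projection $\overline\Sigma_\ell\to B'$ is proper. The fibers of this projection are compact analytic subsets of the ball $B''$, and they are therefore finite. It follows that $\dim\Sigma_\ell\leq s\leq q-2$. By Lemma \ref{pre.l2},
\begin{equation}\label{loc.eq1}
\Sigma_\ell=\emptyset\quad\text{whenever}\quad\|\ell\|<\varepsilon .
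\end{equation}

Assume now that $f$ is not a strict submersion at $0$. Then $c\cdot dF(0)$ vanishes on some $T\in\cN_0$ for a unit vector $c\in\C^q$. Choose regular points $y_k\to0$ for which $T_k=T_{y_k}X$ converges to $T$, and let $\pi_k:\C^N\to T_k$ be the orthogonal projection. The linear forms
$$\lambda_k=(c\cdot dF(y_k))\circ\pi_k$$
tend to zero. Put $\ell_k(z)=-\lambda_k(z)\,\bar c$. Then $\ell_k\to0$ and $c\cdot\ell_k=-\lambda_k$, so that $c\cdot d(F+\ell_k)(y_k)$ vanishes on $T_k$. Thus $y_k\in\Sigma_{\ell_k}$ for large $k$, contrary to \eqref{loc.eq1}. The last claim follows from Lemma \ref{pre.l1}(i).
\end{proof}

\begin{cor}\label{loc.c1}
Let $x$ be an isolated singular point of $X$. A germ $(X,x)\to\C^q$ that is a submersion outside $x$ exists if and only if $q\leq d(X,x)$.
\end{cor}

\begin{proof}
Sufficiency follows from Lemma \ref{pre.l1}. For $q\geq2$ necessity is Theorem \ref{loc.t1}, and for $q=1$ the inequality always holds.
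\end{proof}

\begin{prop}\label{loc.p1}
{\rm (i)} If $(X,x)$ is an isolated complete intersection singularity, then $d(X,x)=1$.

{\rm (ii)} If $X=\C^n/G$, where $n\geq 2$ and $G\neq\{1\}$ is a finite linear group acting freely outside the origin, then $d(X,0)=1$.

{\rm (iii)} If $X\subset\C^N$ is the cone over a smooth projective variety $Y\subsetneq\PP^{N-1}$, then $d(X,0)$ is the codimension of the dual variety $Y^\vee$.
\end{prop}

\begin{proof}
In (i) and (ii) assume that $d(X,x)\geq 2$. By Corollary \ref{loc.c1} there is a germ $f=(f_1,f_2)$ which is a submersion outside the singular point.

In case (i) let $h_1,\ldots,h_{N-n}$ generate the ideal of $X$ and let $F$ extend $f$. The Jacobian matrix of $(h_1,\ldots,h_{N-n},F)$ has size $(N-n+2)\times N$. On a neighborhood of $x$ in $X$ it fails to have maximal rank exactly at $x$. By Lemma \ref{pre.l2} this locus has dimension at least $1$, which is a contradiction.

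In case (ii) the lift of $f$ to $(\C^n,0)$ is a submersion outside the origin. Its differential at the origin consists of $G$-invariant linear forms, and these are zero. So the origin is an isolated critical point, again contrary to Lemma \ref{pre.l2}.

In case (iii) the tangent spaces of $X\setminus\{0\}$ are constant along the rulings and form a compact family parametrized by $Y$. Hence $\Lambda_0=Y^\vee$.
\end{proof}

\begin{exa}\label{loc.e1}
For $n\geq3$ let $M_n$ be the variety of $2\times(n-1)$ matrices of rank at most one. It is the cone over the Segre variety $\PP^1\times\PP^{n-2}$. It is normal of dimension $n$, and $0$ is its only singular point. The linear form with coefficient matrix $A$ vanishes on the tangent space at $uv^t\ne0$ if and only if $u^tA=0$ and $Av=0$. Nonzero vectors $u$ and $v$ with this property exist exactly when $A$ has rank at most one. Hence
$$d(M_n,0)=2(n-1)-n=n-2 .$$
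Explicitly, the functions $z_{1,j}+z_{2,j+1}$, $j=1,\ldots,n-2$, have independent differentials on $M_n\setminus\{0\}$, because every nontrivial linear combination of them has a coefficient matrix of rank two.
\end{exa}

\section{Normal isolated singularities}

The value in Example \ref{loc.e1} is the largest possible. For cones the next theorem is the known bound for the dual defect of a smooth nonlinear projective variety (see \cite{Ein}). The extension of a family of curves in its proof is an analytic form of Moret-Bailly's purity theorem \cite{MB}; see also \cite{Do}.

\begin{thm}\label{nor.t1}
Let $x$ be an isolated singular point of a normal space $X$ of dimension $n\geq3$. Then $d(X,x)\leq n-2$.
\end{thm}

\begin{proof}
Assume that $d(X,x)\geq n-1$ and embed $(X,x)$ in $(\C^N,0)$. For a general linear map $p=(f,w):\C^N\to\C^{n-1}\times\C$ the germ $p|_X$ is finite at $x$, and by Lemma \ref{pre.l1} the map $f|_X$ is a strict submersion near $x$. Choose a ball $D\subset\C^{n-1}$, a disc $\Delta\subset\C$ (both centered at $0$) and a neighborhood $U$ of $x$ so that $p:U\to D\times\Delta$ is finite, $p^{-1}(0)=\{x\}$, the set $U\setminus\{x\}$ is smooth and $f$ is a submersion on it.

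We first compactify the fibers of $f$. The function $w$ is nonconstant on each branch of the curve $\Gamma=U\cap f^{-1}(0)$. After shrinking $\Delta$ it has no critical points on $\Gamma\setminus\{x\}$, and so $p$ is locally biholomorphic along $\Gamma\setminus\{x\}$. Rescale $w$ so that $\Delta=\{|w|<3\}$. After shrinking $D$ the map $p$ is an unramified covering over $D\times\{1<|w|<2\}$. This covering is a disjoint union of coverings of the form $(t,u)\mapsto(t,u^{e_i})$, $i=1,\ldots,r$. Glue to $p^{-1}(D\times\{|w|<2\})$ one copy of $D\times\{u\in\PP^1:|u|>1\}$ along each of these $r$ components. We obtain a normal space $\bar X$ with a finite map $\bar p:\bar X\to D\times\PP^1$. The induced map $\bar f:\bar X\to D$ is proper and is a submersion outside $x$. The equations $u=\infty$ define disjoint sections $\sigma_1,\ldots,\sigma_r$ of $\bar f$. The equations $u=3$ and $u=4$ in the first attached piece define two more sections.

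Every connected component of $\bar X$ is mapped onto $D\times\PP^1$ and therefore contains $x$. So $\bar X$ is connected. By normality the preimage $\bar X^*$ of $D^*=D\setminus\{0\}$ is connected as well. Since $n-1\geq2$, the set $D^*$ is simply connected. Hence $\bar X^*\to D^*$ is a holomorphic family of connected compact Riemann surfaces with $r+2\geq3$ marked points, and it admits a Teichm\"uller marking. It is thus induced from the universal curve by a holomorphic map $D^*\to\cT$ to the corresponding Teichm\"uller space \cite[Chapter XV]{ACG}. The manifold $\cT$ is Stein \cite{BE}, so it is a closed submanifold of a Euclidean space. By Hartogs' theorem the map extends to $D\to\cT$. Consequently, $\bar X^*\to D^*$ extends to a proper holomorphic submersion $\cC\to D$ with connected fibers, and the $\sigma_i$ extend to disjoint sections $\sigma_i'$ of it.

Put $W=\bar X\setminus\bigcup_{i=1}^r\sigma_i$ and $W'=\cC\setminus\bigcup_{i=1}^r\sigma_i'$. The space $W$ is finite over $D\times\C$ and hence Stein. The divisor $\sum\sigma_i'$ is ample on the fibers of $\cC$. After shrinking $D$, a multiple of it realizes $W'$ as a closed submanifold of some $D\times\C^M$. So $W'$ is Stein too. Both spaces are normal and admit closed embeddings in Euclidean spaces. They are isomorphic outside their fibers over $0$, and these fibers have codimension $n-1\geq2$. By the Riemann extension theorem this isomorphism and its inverse extend holomorphically, and the extensions are mutually inverse by continuity. Thus $W\simeq W'$ is smooth. This is impossible because $x\in W$.
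\end{proof}

\section{Gluing of submersions: preliminaries}

The first result we need is the approximation theorem for submersions of Stein manifolds.

\begin{thm}\label{gl.t1} {\rm (\cite[Theorem 2.5]{F03})}
Let $V$ be a Stein manifold of dimension $n>q$, let $K\subset V$ be a compact $\cO(V)$-convex set and let $f$ be a holomorphic submersion from a neighborhood of $K$ to $\C^q$. Suppose that there are $q$ continuous pointwise independent $(1,0)$-forms on $V$ that coincide with $df_1,\ldots,df_q$ near $K$. Then $f$ is a uniform limit on $K$ of holomorphic submersions $V\to\C^q$.
\end{thm}

\begin{rem}\label{gl.r1}
As in \cite{F03}, such forms always exist when $q\leq\frac{n+1}{2}$. Indeed, take a strongly plurisubharmonic Morse exhaustion $\tau$ of $V$ with regular value $0$ such that $\tau<0$ on $K$ and $\{\tau\leq0\}$ lies in the domain of $f$. Then $V$ is obtained from $\{\tau\leq0\}$ by attaching handles of index at most $n$. The manifold of $q$-frames in $\C^n$ is $2(n-q)$-connected and $2(n-q)\geq n-1$. Hence the frame $(df_1,\ldots,df_q)$ extends from $\{\tau\leq 0\}$ over all the handles.
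\end{rem}

The next lemma is a version of \cite[Lemma 5.1]{F03}. A {\em Stein compact} is a compact set with a basis of Stein neighborhoods.

\begin{lem}\label{gl.l1}
Let $C$ be a Stein compact in an open set $W\subset\C^n$. Let holomorphic maps $g_j:W\to\C^q$ converge uniformly to a submersion $f$. Then there are a neighborhood $\tilde C\subset W$ of $C$ and, for large $j$, injective holomorphic maps $\gamma_j:\tilde C\to W$ that converge uniformly to the identity and satisfy $g_j\circ\gamma_j=f$.
\end{lem}

\begin{proof}
On a Stein neighborhood of $C$ the matrix $df(z)$ has a holomorphic right inverse $R(z)$. The derivative of $v\mapsto f(z+R(z)v)$ at $v=0$ is the identity of $\C^q$. By the implicit function theorem, for large $j$ the equation $g_j(z+R(z)v)=f(z)$ has a unique small solution $v=v_j(z)$ on a fixed smaller neighborhood of $C$. It is holomorphic and tends to zero uniformly. Put $\gamma_j(z)=z+R(z)v_j(z)$. By the Cauchy estimates these maps are injective on a still smaller fixed neighborhood for large $j$.
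\end{proof}

\begin{defi}\label{gl.d1}
Compact sets $A,B\subset X$ form a {\em Cartan pair} if $A$, $B$, $A\cap B$ and $A\cup B$ are Stein compacts and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$.
\end{defi}

We use the following special case of the splitting theorem on complex spaces.

\begin{thm}\label{gl.t2} {\rm (\cite[Theorem 3.2]{F16})}
Let $(A,B)$ be a Cartan pair in $X$ with $B\subset X_\reg$ and let $\tilde C$ be an open neighborhood of $C=A\cap B$. Let $\gamma_j:\tilde C\to X$ be injective holomorphic maps converging uniformly to the identity. Then there are neighborhoods $A'$, $B'$, $C'$ of $A$, $B$, $C$ and, for large $j$, biholomorphic maps $\alpha_j$ of $A'$ and $\beta_j$ of $B'$ onto open subsets of $X$ that converge uniformly to the identity and satisfy $\gamma_j\circ\alpha_j=\beta_j$ on $C'$.
\end{thm}

\section{Stein spaces with isolated singularities}

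\begin{prop}\label{ex.p1}
Let $X$ be a Stein space of dimension $n\geq 2$ with isolated singularities and $q\leq\frac{n+1}{2}$. Let $K\subset L$ be nonempty compact $\cO(X)$-convex sets with $L\cap X_\sing\subset K$. Then every strict submersion $f$ from a neighborhood of $K$ to $\C^q$ is a uniform limit on $K$ of strict submersions defined near $L$.
\end{prop}

\begin{proof}
We pass from $K$ to $L$ by finitely many small bumps, as in \cite{HL} and \cite{F03}. Choose a Stein neighborhood $\Omega$ of $L$ with $\Omega\cap X_\sing\subset K$. Since $K$ is $\cO(\Omega)$-convex, there is a smooth strongly plurisubharmonic exhaustion $\rho$ of $\Omega$ such that $\rho<0$ on $K$ and $f$ is a strict submersion near $\{\rho\leq0\}$. Fix $c>0$ with $L\subset\{\rho\leq c\}$.

The compact set $S=\{0\leq\rho\leq c\}$ lies in $X_\reg$. Choose smooth functions $\chi_1,\ldots,\chi_m\geq0$ on $\Omega$ with $\sum\chi_k\leq1$ everywhere and $\sum\chi_k=1$ on $S$. We require that $\chi_k$ have compact support in the ball $V_k=\{|z|<1\}$ of a coordinate chart $V_k^+=\{|z|<2\}\subset\Omega\cap X_\reg$. Take $\delta=c/M$, where the integer $M$ is so large that all functions
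$$\rho_k=\rho-\delta(\chi_1+\ldots+\chi_k),\qquad k=0,\ldots,m,$$
are strongly plurisubharmonic. For $a\in\{0,\delta,\ldots,c-\delta\}$ the compact sets $D_k=\{\rho_k\leq a\}$ increase from $D_0=\{\rho\leq a\}$ to $D_m=\{\rho\leq a+\delta\}$. Hence it suffices to show that a strict submersion $f$ defined near $D_{k-1}$ is a uniform limit on $D_{k-1}$ of strict submersions defined near $D_k$.

Put
$$A=D_{k-1},\qquad B=D_k\cap\overline{V_k},\qquad C=A\cap B=D_{k-1}\cap\overline{V_k}.$$
Since $D_k\setminus D_{k-1}$ lies in the support of $\chi_k$, we have $A\cup B=D_k$ and $\overline{B\setminus A}\subset V_k$, while $\overline{A\setminus B}$ does not meet $V_k$. The sets $A$ and $A\cup B$ are Stein compacts, because open sublevel sets of a strongly plurisubharmonic exhaustion are Stein \cite{Na}. The compact sets $B$ and $C$ are defined in the ball $V_k^+$ by plurisubharmonic inequalities. So they are $\cO(V_k^+)$-convex and, in particular, they are Stein compacts. Thus $(A,B)$ is a Cartan pair with $B\subset X_\reg$.

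If $C$ is empty, we extend $f$ by the first $q$ coordinates near $B$. Otherwise choose a compact $\cO(V_k^+)$-convex neighborhood $P$ of $C$ contained in the domain of $f$. Note that $q<n$. By Theorem \ref{gl.t1} and Remark \ref{gl.r1} there are submersions $g_j:V_k^+\to\C^q$ converging to $f$ uniformly on $P$. Apply Lemma \ref{gl.l1} on the interior of $P$ to get maps $\gamma_j$, and then apply Theorem \ref{gl.t2} to get $\alpha_j$ and $\beta_j$. For large $j$ the map $f\circ\alpha_j$ is defined near $A$ and the map $g_j\circ\beta_j$ is defined near $B$. Both are strict submersions, and near $C$ one has
$$f\circ\alpha_j=g_j\circ\gamma_j\circ\alpha_j=g_j\circ\beta_j .$$
Since $A\cap B=C$, sufficiently small neighborhoods of $A$ and $B$ meet only where this equality holds. So the two maps define a strict submersion near $D_k$. On $A$ it converges uniformly to $f$ as $j\to\infty$.
\end{proof}

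\begin{thm}\label{ex.t1}
Let $X$ be a Stein space of pure dimension $n$ with isolated singularities and $1\leq q\leq\frac{n+1}{2}$. A holomorphic map $X\to\C^q$ which is a submersion on $X_\reg$ exists if and only if $d(X,x)\geq q$ for every $x\in X_\sing$.
\end{thm}

\begin{proof}
Necessity follows from Corollary \ref{loc.c1}. For $n=1$ sufficiency is contained in \cite[Theorem 1.1]{F16}, by which every Stein space carries a holomorphic function without critical points. Let $n\geq2$.

Choose an exhaustion of $X$ by compact $\cO(X)$-convex sets $L_j$, $j\geq0$, where $L_0$ is a regular point and each $L_j$ lies in the interior of $L_{j+1}$. Let $f^{(0)}$ be a submersion from a neighborhood of $L_0$ to $\C^q$ and put $\varepsilon_0=1$. We construct strict submersions $f^{(j)}$ near $L_j$ by induction.

Suppose that $f^{(j)}$ is given. If $j\geq1$, use Lemma \ref{pre.l1}(ii) to choose $0<\varepsilon_j\leq\varepsilon_{j-1}/2$ with the following property: every holomorphic map on the interior of $L_j$ that differs from $f^{(j)}$ by at most $2\varepsilon_j$ is a strict submersion at all points of $L_{j-1}$. The set $K=L_j\cup(L_{j+1}\cap X_\sing)$ is obtained from $L_j$ by adding finitely many points, so it is $\cO(X)$-convex. By the assumption and Lemma \ref{pre.l1} there is a strict submersion to $\C^q$ near each added point. Together with $f^{(j)}$ these germs form a strict submersion near $K$. Proposition \ref{ex.p1} yields a strict submersion $f^{(j+1)}$ near $L_{j+1}$ with $|f^{(j+1)}-f^{(j)}|<\varepsilon_j$ on $L_j$.

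The sequence $f^{(j)}$ converges uniformly on compact sets to a holomorphic map $f:X\to\C^q$, and $|f-f^{(j)}|\leq2\varepsilon_j$ on $L_j$. By the choice of the numbers $\varepsilon_j$ the map $f$ is a strict submersion at every point of $X$.
\end{proof}

\begin{cor}\label{ex.c1}
Statements {\rm (1)--(3)} of Theorem \ref{int.t2} hold. In particular, the answer to \cite[Problem 1.11]{F16} is negative for every $n\geq3$.
\end{cor}

\begin{proof}
The quadric cone in (1) has an isolated hypersurface singularity. By Proposition \ref{loc.p1}(i) and Corollary \ref{loc.c1} no holomorphic map from it to $\C^2$ is a submersion on $X_\reg$. The normal bundle of $X_\reg$ in $\C^{n+1}$ is trivial, so the tangent bundle is stably trivial. It has complex rank $n$, and $X_\reg$ is homotopy equivalent to a manifold of real dimension $2n-1$. In this range a stably trivial complex vector bundle is topologically trivial. This proves (1).

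For $n=3$ the question asks for $q=2$, while Theorem \ref{nor.t1} gives $d(X,x)=1$ at every normal isolated singular point. So (2) follows from Theorem \ref{ex.t1}.

Finally, $n-2\geq\left[\frac{n+1}{2}\right]$ for $n\geq4$, and so the variety $M_n$ of Example \ref{loc.e1} gives (3).
\end{proof}

By Theorem \ref{ex.t1} and Corollary \ref{loc.c1}, on a space with isolated singularities the problem has a global solution as soon as it has one near each point. This is no longer so for larger singular loci.

\begin{exa}\label{ex.e1}
Let $Y$ be the complement of a smooth conic in $\PP^2$. This is Forster's surface \cite{Fo}. It is Stein and homotopy equivalent to $\R\PP^2$, and the reduction $h$ of $c_1(Y)$ modulo $2$ is the nonzero element of $H^2(Y;\Z/2)$. Consider the normal affine variety
$$X=Y\times Y\times(\C^3/\pm1),$$
for which $n=7$ and $q=\left[\frac{n+1}{2}\right]=4$. Local coordinates on $Y\times Y$ give a strict submersion to $\C^4$ near every point of $X$.

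On the other hand, $X_\reg$ is homotopy equivalent to $\R\PP^2\times\R\PP^2\times\R\PP^5$. The tangent bundle of $(\C^3\setminus\{0\})/\pm1$ is the sum of three copies of the complexified nontrivial real line bundle. Let $t$ generate $H^1(\R\PP^5;\Z/2)$ and let $h_1,h_2$ be the two pullbacks of $h$. The total Chern class of $X_\reg$ modulo $2$ equals $(1+h_1)(1+h_2)(1+t^2)^3$. Hence $c_4(X_\reg)\equiv h_1h_2t^4\neq0$. Four pointwise independent $(1,0)$-forms would split off a trivial summand of rank $4$ from the cotangent bundle, which has rank $7$, and would force $c_4(X_\reg)=0$. So no holomorphic map $X\to\C^4$ is a submersion on $X_\reg$.
\end{exa}

\end{document}
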